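\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\nl}{\underline n}
\newcommand{\nh}{\overline n}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tm}{\tilde m}
\newcommand{\tP}{\tilde P}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Global Solutions, Large-Time Behavior and Relaxation Limit for a Hydrodynamic Model for Semiconductors with Ohmic Contacts at Arbitrary Voltage}
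\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large-time theory of entropy solutions of the hydrodynamic model in a bounded semiconductor device deals with insulated devices, which carry no current. The stability theory for Ohmic contacts deals with smooth solutions and small voltages. In this paper we treat Ohmic contacts with an arbitrary voltage, an arbitrary positive doping profile, any adiabatic exponent $\gamma>1$, and large data with shocks and vacuum. Since the density cannot be prescribed at all flow speeds, the Ohmic condition is imposed up to a cutoff speed and is continued beyond it by the Riemann problem. First, we construct global entropy solutions. Second, for a small cutoff speed and a relaxation time $\tau$ below a threshold which does not depend on the initial data, we prove that every entropy solution converges exponentially to the classical current-carrying steady state. Finally, we prove that as $\tau\to0$ the whole family converges to the drift-diffusion solution with Dirichlet conditions, and that the field converges uniformly for all time. No $L^\infty$ bound uniform in $t$ or $\tau$ is used.
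\end{abstract}

\noindent Key Words: Entropy solution; Ohmic contact; Non-equilibrium steady state; Relative entropy; Hydrodynamic model for semiconductors; Relaxation limit

\section{Introduction}

This paper concerns the isentropic Euler--Poisson model of a device which occupies the interval $0<x<1$ and is connected to a battery:
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\rho_t+m_x=0,\\[3pt]
m_t+(\rho u^2+P(\rho))_x=\rho E-\dfrac m\tau,\\[3pt]
E_x=\rho-b(x),
\end{array}\right.
\end{equation}
with initial data
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho^{in},u^{in})\in L^\infty(0,1),\qquad\rho^{in}\ge0,
\end{equation}
and Ohmic contact conditions
\begin{equation}\label{BC}
\rho(0,t)=n_0,\qquad\rho(1,t)=n_1,\qquad\int_0^1E\,dx=V.
\end{equation}
Here $\rho$, $u$, $m=\rho u$ and $E$ are the electron density, the velocity, the current and the field. The pressure is $P=\rho^\gamma/\gamma$ with $\gamma>1$, $\tau>0$ is the relaxation time, and $V\in\mathbb R$ is the applied voltage. The doping profile $b$ is measurable, and we assume only that
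\begin{equation}\label{dop}
0<\nl\le n_0,\ n_1,\ b(x)\le\nh .
\end{equation}

Subsonic steady states of (\ref{EP}) were constructed in \cite{DM}. Work on the time-dependent problem has gone in two directions.

The first concerns entropy solutions. Their existence was proved in \cite{Zh,MN1,PRV}, and the relaxation limit was obtained in \cite{MN2} under an assumed uniform $L^\infty$ bound. Lu \cite{Lu}, whose paper is our starting point, obtained such a bound for the Cauchy problem under sign and monotonicity conditions on the coefficients. The large-time behavior was studied in \cite{HPY} on the line, and in \cite{HLYY} on an interval with insulating ends, where the limit is a thermal equilibrium.

The second concerns smooth solutions with the conditions (\ref{BC}). Stability of the steady state under small perturbations was proved in \cite{LMM,GS,NS1}. The closest result to ours is that of Nishibata and Suzuki \cite{NS2}. They allow large smooth data and justify the relaxation limit, when the voltage is small and $\tau$ is small in terms of the data. The recent results \cite{PSX,CJ} on large smooth solutions concern domains without boundary. Even for drift-diffusion systems, energy methods give convergence to a current-carrying state only near equilibrium; see \cite{JN} for a recent example, and \cite{Al} for the stationary problem at large bias.

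We ask whether a device driven by a large voltage always settles down, whatever shocks and vacuum regions it contains. There are three difficulties.
\begin{enumerate}
\item The density condition in (\ref{BC}) is one condition too many at a supersonic outflow, and one too few at a supersonic inflow. It has to be completed.
\item At a contact, the energy relative to a steady state $(\bar\rho,\bar u)$ has flux $\frac12m(u-\bar u)^2$. So the inflow contact \emph{produces} relative energy, at a rate which is cubic in a boundary trace.
\item For large $V$, the relative energy balance has interior terms of indefinite sign which the dissipation does not dominate, however small $\tau$ is.
\end{enumerate}

We first fix the notion of solution. Put $U=(\rho,m)$, $\Pi=\rho u^2+P$, $F=(m,\Pi)$, $S=\rho E-m/\tau$, $\theta=(\gamma-1)/2$ and $r=\rho^\theta/\theta$, with $u=0$ at vacuum. Let $\Sigma_M=\{U:|u|+r\le M\}$. The weak entropy pairs are
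\begin{equation}\label{ent}
\eta^\psi=\rho\int_{-1}^1\psi(u+ry)\,d\mu(y),\qquad
q^\psi=\rho\int_{-1}^1(u+\theta ry)\psi(u+ry)\,d\mu(y),
\end{equation}
where $\psi\in C^2(\mathbb R)$ and $\mu$ is the probability measure proportional to $(1-y^2)^{\frac{3-\gamma}{2(\gamma-1)}}dy$. If $\psi$ is convex, so is $\eta^\psi$ \cite{LPT}. The choices $\psi=1,\xi,\xi^2/2$ give the mass, the momentum and the mechanical energy pair $(\eta^\star,q^\star)$.

Let $R(x/t;U_l,U_r)$ be the Riemann solution of $U_t+F(U)_x=0$. Fix a cutoff speed $v_*>0$ and put $K_v=(n_0,n_0v)$. The set $\cB_0$ of contact states at $x=0$ consists of all $U=R(0+;K_v,U')$, with $U'$ arbitrary and $|v|\le v_*$, such that
\begin{equation}\label{comp}
(v-\kappa)\big(\Pi(U)-vm-P(n_0)\big)\le0\qquad\mbox{for all }|\kappa|\le v_* .
\end{equation}
Every Ohmic state $K_v$ with $|v|\le v_*$ belongs to $\cB_0$. One may think of a reservoir of density $n_0$ whose velocity follows the flow until it saturates at $\pm v_*$. The set $\cB_1$ is defined with $n_1$ in place of $n_0$, followed by the reflection $m\mapsto-m$.

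\begin{define}
A function $U$ is an entropy solution of (\ref{EP})--(\ref{BC}) if there are measurable families $\nu^0_t,\nu^1_t$ of probability measures with the following properties. For each $T$ there is $M$ such that, for $t\le T$, $U\in\Sigma_M$ and $\nu^i_t$ is supported in the closure of $\cB_i\cap\Sigma_M$. With $E$ defined by $E_x=\rho-b$ and $\int_0^1E\,dx=V$,
\begin{multline}\label{weak}
\iint\big(\eta^\psi\phi_t+q^\psi\phi_x+\eta^\psi_mS\phi\big)\,dxdt+\int_0^1\eta^\psi(U^{in})\phi(x,0)\,dx\\
+\int_0^\infty\big(\langle\nu^0_t,q^\psi\rangle\phi(0,t)-\langle\nu^1_t,q^\psi\rangle\phi(1,t)\big)\,dt\ge0
\end{multline}
for every convex $\psi$ and every Lipschitz $\phi\ge0$ with compact support in $[0,1]\times[0,\infty)$.
\end{define}

Classical solutions of (\ref{EP})--(\ref{BC}) with $|u|\le v_*$ at the contacts are entropy solutions. A converse is proved in Remark 3.

\begin{theorem}\label{T1}
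For all $\gamma>1$, $\tau>0$, $V\in\mathbb R$, $v_*>0$ and all data (\ref{IC}), there is a global entropy solution.
\end{theorem}

Our main result describes the large-time behavior. Given a steady state $(\bar\rho,\bar u,\bar E)$, put
\begin{equation}\label{H}
\begin{gathered}
\cH(t)=\int_0^1\Big(\frac12\rho(u-\bar u)^2+Q+\frac12(E-\bar E)^2\Big)dx,\\
Q=\frac{P(\rho)-P(\bar\rho)-P'(\bar\rho)(\rho-\bar\rho)}{\gamma-1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{T2}
There is $v_0=v_0(\gamma,\nl,\nh)>0$ with the following property. Let $0<v_*\le v_0$, $V\in\mathbb R$ and $0<\lambda<\nl$. Then there are constants $\tau_0,C>0$, independent of the initial data, such that for $0<\tau\le\tau_0$:

{\rm(1)} System (\ref{EP}) has a Lipschitz subsonic steady state which satisfies (\ref{BC}) pointwise, with $\nl\le\bar\rho\le\nh$ and $|\bar u|\le C\tau$.

{\rm(2)} Every entropy solution satisfies
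\begin{equation}\label{decay}
\cH(t)\le C\,\cH(0)\exp(-2\lambda\tau t)\qquad\mbox{for a.e. }t>0 .
\end{equation}
In particular, there is no other stationary or time-periodic entropy solution.
\end{theorem}

In the slow time $s=\tau t$, the expected limit is the drift-diffusion problem
\begin{equation}\label{DD}
\left\{\begin{array}{l}
n_s+J_x=0,\qquad P(n)_x=n\Upsilon-J,\qquad\Upsilon_x=n-b,\\[3pt]
n(0,s)=n_0,\quad n(1,s)=n_1,\quad\int_0^1\Upsilon\,dx=V,\quad n|_{s=0}=n^{in}.
\end{array}\right.
\end{equation}
By a weak solution we mean a distributional solution such that, for every $L$, $0\le n\in L^\infty(0,L;L^\gamma)$, $P(n)\in L^1(0,L;W^{1,1})$, and $J=\sqrt n\,G$ with $G\in L^2((0,1)\times(0,L))$.

\begin{theorem}\label{T3}
Let $0<v_*\le v_0$ and $V\in\mathbb R$. Let $U^\tau$ be any entropy solutions whose initial energies $\int\eta^\star dx$ are bounded, and whose initial densities converge weakly in $L^\gamma$ to $n^{in}$ as $\tau\to0$. Then (\ref{DD}) has a unique weak solution, and for every $L$,
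\[
\begin{array}{ll}
\rho^\tau(x,s/\tau)\to n&\mbox{strongly in }L^{\gamma+1}((0,1)\times(0,L)),\\[2pt]
\tau^{-1}m^\tau(x,s/\tau)\rightharpoonup J&\mbox{weakly in }L^{2\gamma/(\gamma+1)}((0,1)\times(0,L)),\\[2pt]
E^\tau(x,s/\tau)\to\Upsilon&\mbox{uniformly on }[0,1]\times[0,\infty).
\end{array}
\]
\end{theorem}

\noindent{\bf Remark 1.} Neither the steady state nor (\ref{DD}) depends on $v_*$, and $v_0$ does not depend on $V$, $\tau$ or the data. We do not know whether $v_0$ can be raised to the sound speed. The threshold $\tau_0$ depends on $V$ and is not explicit. We make no claim about $\gamma=1$, or about uniqueness of entropy solutions.

\medskip
\noindent{\bf Remark 2.} We use several known tools. Boundary conditions defined by Riemann problems are due to Dubois and LeFloch \cite{DL}; see \cite{KMOV} for their recent use with relative entropy. For the relative entropy method of Dafermos and DiPerna see \cite{Da}, and for its use in diffusive limits see \cite{LT}. Giving different weights to the two wave families is standard in boundary control \cite{CAB}, and our functional $\mathcal I$ in Section 3 is a variant of Bony's interaction functional \cite{Bo}. Strong convergence by a div-curl and monotonicity argument follows \cite{MN2,Lu}.

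The new steps are these. The energy produced at a contact is absorbed by an odd entropy in a layer of width $\tau$, and the cost is paid by friction, with constants independent of the size of the solution (Lemmas \ref{Lb}--\ref{Lkey}). The decay of $\cH$ then reduces to the decay of $E-\bar E$ in $L^\infty$ (Lemma \ref{Labs}). This last decay comes from a contraction of the \emph{oscillation} of $E-\bar E$ in the limit problem, which holds at every voltage (Lemma \ref{Lmax}).

\section{Proof of Theorem 1}

For a scalar function $g$ and an entropy pair $(\eta,q)$ we write
\begin{align*}
g(U|K)&=g(U)-g(K)-\nabla g(K)\cdot(U-K),\\
q(U|K)&=q(U)-q(K)-\nabla\eta(K)\cdot(F(U)-F(K)).
\end{align*}
The second formula is always the one meant for entropy fluxes. We use the following known facts.

\smallskip
(a) The sets $\Sigma_M$ are convex and invariant for the Riemann problem. Riemann solutions depend continuously on their data in $L^1_{loc}$, and satisfy the entropy inequality for every convex $\psi$ (see \cite{DCL,Da}).

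(b) If $U^h\in\Sigma_M$ and $\eta^\psi(U^h)_t+q^\psi(U^h)_x$ is precompact in $H^{-1}_{loc}$ for every $\psi\in C^2$, then a subsequence of $U^h$ converges a.e. This holds for every $\gamma>1$ \cite{Di,DCL,LPT,LPS}.

(c) A sequence which is bounded in $W^{-1,\infty}$, and is the sum of a sequence precompact in $H^{-1}_{loc}$ and a bounded sequence of measures, is precompact in $H^{-1}_{loc}$ \cite{Mu}.

\smallskip
Integrating the self-similar equations over $\xi<0$, we find for $U=R(0+;K,U')$ and convex $\psi$ that
\begin{equation}\label{fan}
F(U)-F(K)=-\int_{-\infty}^0(R-K)\,d\xi,\qquad
q^\psi(U|K)\le-\int_{-\infty}^0\eta^\psi(R|K)\,d\xi\le0 .
\end{equation}

\emph{The contact problem.} Given $U'$, let $G(v)=\Pi(U)-vm-P(n_0)$, where $U=R(0+;K_v,U')$. By (\ref{fan}), $G$ is continuous. Take $v=v_*$ if $G(v_*)\le0$. Otherwise take $v=-v_*$ if $G(-v_*)\ge0$, and a zero of $G$ in the remaining case. Then (\ref{comp}) holds, so $U\in\cB_0$.

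The inflow is bounded above on $\cB_0$. Indeed, a non-vacuum state inside or to the right of a nontrivial 2-wave satisfies $u+\rho^\theta\le\xi$. Hence a state of $\cB_0$ with $m>0$ lies on the 1-wave curve from $K_v$, along which $u+r\le v_*+r(n_0)$.

\emph{The scheme.} We use the fractional step Godunov scheme, as in \cite{DCL,Zh}, with cells of length $h$ and time steps $k=t_{l+1}-t_l\le\tau$. We start from the cell averages of the data. In each time strip $U^h$ consists of Riemann solutions. At $x=0$ we use the restriction to $x>0$ of the solution just constructed, with $U'$ the value in the first cell, and we do likewise at $x=1$. At $t=t_l$ we replace $U^-=U^h(t_l-)$ by its cell averages $\hat U$, and put
\[
U^h(t_l+)=\hat U+k(0,\hat S),\qquad\hat S=\hat\rho\hat E-\hat m/\tau .
\]
Here $\hat E$ is the cell average of the field generated by $\hat\rho$ and $V$.

Since the inflow is bounded, $\int\rho^hdx+|\hat E|\le C(1+t)$. The source step replaces $u$ by $(1-k/\tau)u+k\hat E$. By (a), $U^h\in\Sigma_{M(t)}$ with $M(t)=C(1+t)^2$, where $C$ is independent of the mesh. On each time interval $[L-1,L]$ we may therefore fix the ratio $k/h$ so small that waves travel less than $h/4$ in one step.

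\emph{Compactness.} Fix $T$ and a pair $(\eta,q)=(\eta^\psi,q^\psi)$. Let $\mu^h_\psi$ be the entropy dissipation measure of the shocks. Integration by parts gives
\begin{multline}\label{disc}
\iint(\eta\phi_t+q\phi_x)\,dxdt+\int\eta\phi\,dx\Big|_{t=0}-\int\big[q\phi\big]_{x=0+}^{x=1-}dt\\
=\langle\mu^h_\psi,\phi\rangle+\sum_{l\ge1}\int\big(\eta(U^-|\hat U)+g_l-k\eta_m(\hat U)\hat S+O(k^2)\big)\phi(x,t_l)\,dx,
\end{multline}
where $g_l=\nabla\eta(\hat U)\cdot(U^--\hat U)$ has mean zero on each cell. Taking $\eta=\eta^\star$ and $\phi$ independent of $x$, we get
\[
|\mu^h_{\xi^2/2}|+\sum_l\int\eta^\star(U^-|\hat U)\,dx\le C_T\qquad\mbox{on }[0,T].
\]
The functions $C\xi^2\pm\psi$ are convex on bounded sets for large $C$. So the same bound holds for $|\mu^h_\psi|$ and $\sum_l\int|\eta^\psi(U^-|\hat U)|\,dx$.

On $\Sigma_M$ the gradient $\nabla\eta$ is bounded, and $|U^--\hat U|\le\delta+C_\delta\eta^\star(U^-|\hat U)$ for every $\delta>0$. Hence $h\sum_l\|g_l\|_{L^1}\to0$. Now
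\[
\sum_lg_l\,\delta_{t=t_l}=A^h_x+B^h_t,\qquad
A^h=\frac1k\int_0^xg_l,\quad B^h=\frac{t_{l+1}-t}k\,g_l\quad\mbox{on }[t_l,t_{l+1}).
\]
The functions $A^h,B^h$ are bounded and tend to zero in $L^1$, hence in $L^2$. Also $A^h=0$ at $x=0,1$. By (c), (b) and a diagonal argument, a subsequence of $U^h$ converges a.e.\ to some $U$.

On the middle half of each cell, $U^h$ equals $U^h(t_l+)$ throughout the strip. So the piecewise constant functions built from $\hat U$ and $\hat E$ converge in $L^1_{loc}$ to $U$ and $E$. The traces $U^h(0+,t)\in\cB_0$ and $U^h(1-,t)\in\cB_1$ generate Young measures $\nu^0_t$ and $\nu^1_t$. The functions $\eta$, $q$ and $\eta_mS$ are continuous on $\Sigma_M$. For convex $\psi$, both $\mu^h_\psi$ and $\eta(U^-|\hat U)$ are nonnegative. Thus (\ref{disc}) gives (\ref{weak}) in the limit. \epf

\section{Proof of Theorem 2}

In this section $c,C>0$ depend only on $\gamma,\nl,\nh$. Constants $C_V$ may also depend on $V$, and constants $C_M$ on $V$ and $M$. We take $v_*\le1$. The time $\tau\le1/2$ is always small in terms of these parameters and $v_*$.

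\begin{lemma}\label{Ls}
For small $\tau$ there is a steady state $\bar U=(\bar\rho,\tau\bar j)$, $\bar E$ which satisfies (\ref{BC}), with $\nl\le\bar\rho\le\nh$ and $|\bar j|+|\bar\rho_x|+|\bar E|\le C_V$.
\end{lemma}

\pf{Lemma \ref{Ls}} We adapt \cite{DM}. Put $\Phi_j(\rho)=\rho^{\gamma-1}/(\gamma-1)+\tau^2j^2/(2\rho^2)$. The steady momentum equation is $E=\Phi_j(\rho)_x+j/\rho$. Let $j_*=\nh(|V|+|\Phi_0(n_1)-\Phi_0(n_0)|+1)$. For small $\tau$ and $|j|\le j_*$ we have $\Phi_j'\ge c$ on $[\nl,\nh]$. Given such a $j$ and a continuous $\varrho$ with values in $[\nl,\nh]$, solve
\[
(\Phi_j'(\varrho)\rho_x)_x-j\varrho^{-2}\rho_x=\rho-b,\qquad\rho(0)=n_0,\quad\rho(1)=n_1,
\]
and put $j'=(V-\Phi_j(n_1)+\Phi_j(n_0))/\int\varrho^{-1}dx$.

The maximum principle gives $\nl\le\rho\le\nh$, and $|j'|\le j_*$ for small $\tau$. The function $\Phi'_j(\varrho)\rho_x$ solves a linear first order equation with bounded coefficients, and is bounded at some point. So $|\rho_x|\le C_V$. The map $(\varrho,j)\mapsto(\rho,j')$ is continuous and compact, and Schauder's theorem applies. \epf

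In particular $|\bar u|+|\bar u_x|\le C_V\tau$, and we may assume $|\bar u|\le v_*$.

Next we estimate the flux at a contact. Fix an odd $\psi^\circ\in C_c^\infty(\mathbb R)$ with $\psi^\circ(\xi)=-\xi^3$ for $|\xi|\le r(\nh)+2$, and let $(\eta^\circ,q^\circ)$ be its entropy pair. Put $\beta(y)=\min(|y|,y^2)$.

\begin{lemma}\label{Lb}
There are $c_0,\eps_0>0$, depending only on $\gamma,\nl,\nh$, such that for $0<\eps\le\eps_0$ and $v_*\le c_0\eps$ the functions $\xi^2/2\pm\eps\psi^\circ$ are convex and
\begin{equation}\label{bd}
(q^\star+\eps q^\circ)(U|K_\kappa)\le-c_0\,\beta\big(\Pi(U)-\Pi(K_\kappa)\big)
\qquad(U\in\cB_0,\ |\kappa|\le v_*).
\end{equation}
\end{lemma}

\pf{Lemma \ref{Lb}} Let $U=R(0+;K_v,U')$. Put $D=-q^\star(U|K_v)\ge0$ and $d=|v-\kappa|\le2v_*$. We claim that
\begin{equation}\label{coer}
|q^\circ(U|K_v)|\le CD,\qquad|F(U)-F(K_v)|\le C(D+\sqrt D).
\end{equation}
The first bound is (\ref{fan}) for $\psi=C\xi^2/2\pm\psi^\circ$. For the second, write $H=\eta^\star(R|K_v)$, so that $|R-K_v|\le C(H+\sqrt H)$. If $R(\xi)\ne K_v$, then $R(\xi)$ is a vacuum or satisfies $u-\rho^\theta\le\xi$. Hence, for $\xi\le-C$, either $R=K_v$ or $H\ge c$, and in both cases $|R-K_v|\le CH$. Now use (\ref{fan}), with the Cauchy--Schwarz inequality on $(-C,0)$.

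For every entropy pair,
\[
q(U|K_\kappa)=q(U|K_v)+q(K_v|K_\kappa)+(\nabla\eta(K_v)-\nabla\eta(K_\kappa))\cdot(F(U)-F(K_v)).
\]
For the energy, this identity, (\ref{comp}) and (\ref{coer}) give
\begin{align*}
q^\star(U|K_\kappa)&=-D+\tfrac12md^2+(v-\kappa)(\Pi(U)-vm-P(n_0))\\
&\le-D+Cv_*(D+d^2).
\end{align*}
Near the states $K_v$ we have $\eta^\circ=-m^3/\rho^2-3m\rho^{\gamma-1}/(\gamma\theta)$. Therefore
\[
\partial_vq^\circ(K_v|K_\kappa)=(\nabla\eta^\circ(K_v)-\nabla\eta^\circ(K_\kappa))\cdot(n_0,2n_0v)=(v-\kappa)\big(-6P(n_0)+O(v_*)\big).
\]
Together with (\ref{coer}) and Young's inequality, this gives $q^\circ(U|K_\kappa)\le CD-cd^2$.

So, if $\eps$ and $v_*/\eps$ are small, the left side of (\ref{bd}) is at most $-D/2-c\eps d^2$. Finally, $|\Pi(U)-\Pi(K_\kappa)|\le C(D+\sqrt D+v_*d)$. Thus $\beta$ of this difference is at most $C(D+v_*^2d^2)\le C(D+\eps d^2)$. \epf

The problem is symmetric under $(x,m,E,V)\mapsto(1-x,-m,-E,-V)$. This reflection changes the signs of $q^\star$ and $\eta^\circ$, and preserves $q^\circ$. We refer to it as the mirror image, and give the estimates only near $x=0$.

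\medskip
\noindent{\bf Remark 3.} Suppose that an entropy solution has a strong trace $U$ at $x=0$, and that $\eps$ is small and $v_*\le c_0\eps$. Then $\rho=n_0$ at almost every time at which $|m|\le n_0v_*$ and $n_0/2\le\rho\le2n_0$. Indeed, (\ref{weak}) gives $F(U)=\langle\nu^0_t,F\rangle$, and $q^\psi(U)\le\langle\nu^0_t,q^\psi\rangle$ for convex $\psi$. Take $\kappa=m/n_0$. Since $\beta$ is comparable to a convex function, (\ref{bd}) and Jensen's inequality give $(q^\star+\eps q^\circ)(U|K_\kappa)\le-c(\rho-n_0)^2$. But the left side is at least $-C(v_*+\eps)(\rho-n_0)^2$.

\medskip
Now let $U$ be an entropy solution. Let $\cT$ consist of $t=0$ and the Lebesgue points of $t\mapsto U(t)\in L^1$. A solution restarted at a time in $\cT$ is again an entropy solution. Differential inequalities below are meant in integrated form between times in $\cT$, with any nonnegative Lipschitz weight in $t$.

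A tilde denotes the difference from the steady value, for example $\tP=P(\rho)-P(\bar\rho)$. We put $e=E-\bar E$, $H=\eta^\star(U|\bar U)=\frac12\rho\tu^2+Q$, and
\[
N=\|e\|_\infty,\qquad\cP=\int_0^1Q\,dx,\qquad\cK=\frac1\tau\int_0^1\rho\tu^2dx,
\]
\[
\tPi_i=\langle\nu^i_t,\Pi-\Pi(\bar U(i))\rangle,\qquad
\cN=\sum_{i=0,1}\big\langle\nu^i_t,\beta\big(\Pi-\Pi(\bar U(i))\big)\big\rangle .
\]
The function $e$ is locally Lipschitz, and
\begin{equation}\label{e}
\int_0^1e\,dx=0,\qquad e_x=\tr\ge-\nh,\qquad e_t=-\tm+\int_0^1\tm\,dx.
\end{equation}
In particular $\int\rho\,dx\le\nh+2N$. With $\omega=\bar E-\bar u/\tau$, which is bounded by $C_V$, we have $\bar S=\bar\rho\omega$ and
\[
f:=S-\bar S=\rho e-\rho\tu/\tau+\omega\tr .
\]
We shall use the identities
\begin{equation}\label{alg}
\tm=\rho\tu+\bar u\tr,\qquad\tm^2-\tr\,\tPi=\rho\bar\rho\tu^2-\tr\tP,
\end{equation}
and the elementary inequalities
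\begin{equation}\label{el}
\begin{gathered}
Q+\tr^2+|\tr|^{\gamma+1}\le C\tr\tP,\qquad c\,\frac{\tr^2}{1+|\tr|}\le Q\le C(1+|\tr|^\gamma),\\
\frac{\tm^2+\tau^2(f-\rho e)^2}{1+\rho}\le4\rho\tu^2+C_V\tau^2Q .
\end{gathered}
\end{equation}

Two consequences of (\ref{weak}) are needed. First, for Lipschitz $\zeta(x,t)$, the momentum equation gives
\begin{equation}\label{mom}
\frac d{dt}\int\tm\zeta\,dx=\tPi_0\zeta(0,t)-\tPi_1\zeta(1,t)+\int(\tm\zeta_t+\tPi\zeta_x+f\zeta)\,dx .
\end{equation}
Second, let $\psi$ be convex and let $\chi(x)\ge0$ be Lipschitz. Subtract from the entropy inequality the mass and momentum equations tested with $\chi\nabla\eta(\bar U)$. Using the steady equations and the symmetry of $\nabla^2\eta\,\nabla F$, we obtain the relative entropy inequality
\begin{multline}\label{rel}
\frac d{dt}\int\chi\,\eta(U|\bar U)\,dx\le\sum_{i=0,1}(-1)^i\chi(i)\langle\nu^i_t,q(\cdot|\bar U(i))\rangle\\
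+\int\big(\chi'q(U|\bar U)+\chi\mathcal R^\psi\big)dx,
\end{multline}
where
\[
\mathcal R^\psi=-\eta_m(\bar U)_x\big(\rho\tu^2+(\gamma-1)Q\big)+\bar S\,\eta_m(U|\bar U)+\big(\eta_m(U)-\eta_m(\bar U)\big)f .
\]

The next lemma provides a bounded multiplier which controls the potential energy in a layer, however much mass the layer holds.

\begin{lemma}\label{Ll}
Let $\rho\ge0$ be bounded and let $\nl\le\bar\rho\le\nh$ on $0<X<1$. Put
\[
W(X)=\int_X^1\exp\Big(-\int_X^{X'}\tr\Big)dX',\qquad\zeta=1-X-W,\qquad\cS=\int_0^1W\tr\tP\,dX .
\]
Then $0\le W\le C(1-X)$, $\int\rho W\le C$, $\int(1+\rho)\zeta^2\le C\int Q$, and
\begin{align}
\int_0^1(1-X)|\tr|&\le C\cS^{1/2}(1+\cS)^{1/(2\gamma)},\label{l1}\\
\|\zeta\|_\infty^2+\int_0^1\rho\zeta^2+\int_0^{1/2}Q&\le C\cS .\label{l2}
\end{align}
\end{lemma}

\pf{Lemma \ref{Ll}} The bound on $W$ follows from $\tr\ge-\nh$. Since $W'=\tr W-1$, we have $\zeta(X)=\int_X^1\tr W$. Hence $\int\rho W\le C$, and $\|\zeta\|_\infty\le C\min(1,\cS^{1/2},a)$, where $a=\int|\tr|$. By Jensen's inequality and (\ref{el}),
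\[
\int(1+\rho)\zeta^2\le\frac{Ca^2}{1+a}\le C\int Q .
\]

Put $\varphi=(1-X)^2/W$ and $z=(1-X)^2|\tr|$. Since $\rho$ is bounded, $W/(1-X)$ has a positive lower bound, so $\varphi$ is bounded. Multiply the identity
\[
W^{-\gamma}=\tr W^{1-\gamma}+\frac1{\gamma-1}(W^{1-\gamma})'
\]
by $(1-X)^{2\gamma}$ and integrate by parts. The boundary term is nonpositive, so $\int\varphi^\gamma\le\int(z+C)\varphi^{\gamma-1}$. Thus $\|\varphi\|_\gamma\le\|z\|_\gamma+C$. On the other hand, H\"older's inequality gives
\[
\|z\|_\gamma^{\gamma+1}\le\|\varphi\|_\gamma\int W|\tr|^{\gamma+1}\le C\cS\|\varphi\|_\gamma .
\]
Therefore $\|z\|_\gamma^\gamma+\|\varphi\|_\gamma^\gamma\le C(1+\cS)$.

Now (\ref{l1}) follows from $\int(1-X)|\tr|\le(\int W\tr^2)^{1/2}(\int\varphi)^{1/2}$. Since $|\zeta|\le C(1-X)$, it gives
\[
\int|\tr|\zeta^2\le C\min(1,\cS^{1/2})\,\cS^{1/2}(1+\cS)^{1/2}\le C\cS .
\]
If $\cS\ge1$, then $\int_0^{1/2}Q\le C(1+\|z\|_\gamma^\gamma)\le C\cS$. If $\cS\le1$, then $\int_0^{3/4}|\tr|\le C$, so $W\ge c$ on $(0,1/2)$. In this case the same bound follows from $Q\le C\tr\tP$. \epf

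\begin{lemma}\label{Lkey}
There is $v_0=v_0(\gamma,\nl,\nh)>0$ such that, for $v_*\le v_0$ and small $\tau$, there is a functional $\cL$ with $\frac12\cH\le\cL\le2\cH$ and
\begin{equation}\label{key}
\frac{d\cL}{dt}+c(\cK+\cN)\le C_V\tau(\cP+N^2)
\end{equation}
for every entropy solution.
\end{lemma}

\pf{Lemma \ref{Lkey}} Let $\chi_0=(1-2x/\tau)^+$ and $\chi_1(x)=\chi_0(1-x)$. Add the inequalities (\ref{rel}) for the three pairs $(\chi,\psi)$ given by
\[
(1-\chi_0-\chi_1,\ \xi^2/2),\qquad(\chi_0,\ \xi^2/2+\eps\psi^\circ),\qquad(\chi_1,\ \xi^2/2-\eps\psi^\circ).
\]
The left side is the derivative of $\int H\,dx+\eps(\mathcal O+\mathcal O')$, where $\mathcal O=\int\chi_0\eta^\circ(U|\bar U)\,dx$ and a prime denotes the mirror image. By Lemma \ref{Lb}, the boundary terms are at most $-c_0\cN$. The interior terms are linear in $\psi$, and we estimate them in turn.

\emph{Step 1: the energy.} For $\psi=\xi^2/2$,
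\[
\mathcal R^\psi=-\bar u_x\big(\rho\tu^2+(\gamma-1)Q\big)-\rho\tu^2/\tau+\rho\tu e .
\]
By (\ref{e}), $\frac d{dt}\frac12\int e^2=-\int\rho\tu e-\int\bar uee_x$. An integration by parts gives $|\int\bar uee_x|\le C_V\tau N^2$. So the interior terms for $\cH$ are at most $-\frac12\cK+C_V\tau(\cP+N^2)$.

\emph{Step 2: the odd entropy.} Put $\sigma=\eta^\circ_m(U)-\eta^\circ_m(\bar U)$. Then $|\sigma|\le C$ and
\[
|\eta^\circ(U|\bar U)|+|q^\circ(U|\bar U)|+|\eta^\circ_m(U|\bar U)|+(1+\rho)\sigma^2\le CH .
\]
Near $\bar U$ this is Taylor's formula. Away from $\bar U$ it follows from $H\ge c(1+\rho^\gamma+\rho u^2)$, because $|\eta^\circ|\le C\rho$ and $|q^\circ|\le C\rho(|u|+\rho^\theta)$.

Let $W,\zeta,\cS$ be as in Lemma \ref{Ll} with $X=x/\tau$, and set $\zeta=0$ for $x\ge\tau$. By (\ref{l2}), the interior terms for $\mathcal O$ are at most
\begin{equation}\label{O}
\Big(\frac C\tau+C_V\Big)\int_0^{\tau/2}H\,dx+\int\rho e\chi_0\sigma\,dx\le C_1(\cK+\cS)+\int\rho e\chi_0\sigma\,dx,
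\end{equation}
where $C_1=C_1(\gamma,\nl,\nh)$.

\emph{Step 3: the layer multiplier.} Put $\mathcal I=\int\tm\zeta\,dx$. For $0<x<y<\tau$ let $\Gamma(x,y)=\exp((e(x)-e(y))/\tau)$. Then $W=\tau^{-1}\int_x^\tau\Gamma\,dy$, and by (\ref{e}),
\[
\zeta_x=-\frac{W\tr}\tau,\qquad\zeta_t=\frac{W\tm}\tau-\frac1{\tau^2}\int_x^\tau\Gamma\,\tm(y)\,dy .
\]
Thus (\ref{mom}) and (\ref{alg}) give
\[
\frac{d\mathcal I}{dt}\le-\cS+C\cK+\tPi_0\zeta(0,t)-\frac1{\tau^2}\iint_{0<x<y<\tau}\Gamma\,\tm(x)\tm(y)+\int f\zeta\,dx .
\]
We have $0<\Gamma\le C$, $\tr(x)\Gamma=\tau\Gamma_x$ and $\tr(y)\Gamma=-\tau\Gamma_y$. Hence $\int(1+\rho(x))\Gamma\,dx$ and $\int(1+\rho(y))\Gamma\,dy$ are at most $C\tau$. By the Cauchy--Schwarz inequality and (\ref{el}), the term with the double integral is at most
\[
\frac C\tau\int\frac{\tm^2}{1+\rho}\,dx\le C\cK+C_V\tau\cP .
\]
By (\ref{l2}) and $|\zeta|\le C$,
\[
|\tPi_0\zeta(0,t)|\le\tfrac14\cS+C\cN,\qquad
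\Big|\int(f-\rho e)\zeta\,dx\Big|\le C\cS^{1/2}(\cK+C_V\tau\cP)^{1/2}.
\]
Consequently
\begin{equation}\label{I}
\frac{d\mathcal I}{dt}\le-\frac12\cS+C(\cK+\cN)+C_V\tau\cP+\int\rho e\zeta\,dx .
\end{equation}

\emph{Step 4: the field in the layer.} Fix $A\ge2\max(C_1+1,\sup|\sigma|)$, and put $Z=\chi_0\sigma+A\zeta$. Then $|Z|\le C(1-x/\tau)$ and $Z\ge-AW$ on $(0,\tau)$. We claim that
\begin{equation}\label{Z}
\int_0^\tau\rho eZ\,dx\le\cS+\cK+C\tau^2N^2 .
\end{equation}

Suppose first that $\tau N\le1$. Put $\alpha=\frac12+\frac1{2\gamma}\in(\frac12,1)$. Since $\sigma^2\le CH$, (\ref{l1}) and (\ref{l2}) bound the integral by
\[
N\int_0^\tau(\nh+|\tr|)|Z|\,dx\le C\tau N\big((\cK+\cS)^{1/2}+\cS^\alpha\big).
\]
Young's inequality gives (\ref{Z}), because $(\tau N)^{1/(1-\alpha)}\le\tau^2N^2$.

Suppose next that $\tau N\ge1$. For $x\le\tau$, (\ref{e}) gives $0=\int e\ge-\tau N+(1-\tau)(e(x)-\nh)$. So $e^+\le C\tau N$ on $(0,\tau)$. Using $\rho=\bar\rho+e_x$, we get
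\[
\int_0^\tau\rho e^+Z^+\le C\int_0^\tau\rho e^+\le C\tau^2N^2,\qquad
\int_0^\tau\rho e^-Z^-\le AN\int_0^\tau\rho W\le C\tau N .
\]
This proves (\ref{Z}) in both cases.

Finally put $\cL=\cH+\eps(\mathcal O+A\mathcal I+\mathcal O'+A\mathcal I')$. Step 2, (\ref{el}) and Lemma \ref{Ll} give $|\mathcal O|+|\mathcal I|\le C\cH$. When we add (\ref{O}), $A$ times (\ref{I}), and use (\ref{Z}), the total coefficient of $\cS$ is nonpositive. Hence
\[
\frac{d\cL}{dt}\le-\frac12\cK-c_0\cN+C\eps(\cK+\cN)+C_V\tau(\cP+N^2).
\]
Choose $\eps=\eps(\gamma,\nl,\nh)$ small, and then $v_0=c_0\eps$. \epf

From now on $v_*\le v_0$. The next lemma gives an absorbing ball, and shows that on bounded sets the energy is controlled by $N$.

\begin{lemma}\label{Labs}
{\rm(1)} For small $\tau$, every entropy solution satisfies
\begin{equation}\label{abs}
\cH(t)\le16\,\cH(0)\exp(-2\nl\tau t)+C_V\qquad(t\in\cT).
\end{equation}
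{\rm(2)} If $\cH(0)\le M$ and $\tau$ is also small in terms of $M$, there is $\cL_2$ with $\frac14\cH\le\cL_2\le4\cH$ and
\begin{equation}\label{slave}
\frac{d\cL_2}{dt}+2\nl\tau\cL_2+c(\cK+\cN)+\tau\int\tr\tP\,dx\le C_M\tau N^2 .
\end{equation}
Moreover, with $p=\min(2,\gamma)$,
\begin{equation}\label{NP}
N^2\le\|\tr\|_p^2\le C_M\cP .
\end{equation}
\end{lemma}

\pf{Lemma \ref{Labs}} (1) Let $g=\tanh$. We use (\ref{mom}) with the bounded multiplier
\[
\zeta=1-2x-g(e)-\int_0^1g(e)\,dx .
\]
The last term makes the nonlocal cross terms cancel:
\[
\int\tm\zeta_t=\int g'(e)\tm^2-\Big(\int\tm\Big)^2\int g'(e).
\]
Since $\zeta_x=-2-g'(e)\tr$ and $\tPi\ge cQ-C$, (\ref{alg}) gives
\[
\int(\tm\zeta_t+\tPi\zeta_x)\le-c\cP+C\tau\cK+C .
\]

To estimate the field term, put $a_i=|e(i,t)|$. By (\ref{e}),
\[
e(0,t)\le\nh,\qquad e(1,t)\ge-\nh,\qquad-a_0-\nh\le e\le a_1+\nh .
\]
As $e$ has mean zero, $\int e^2\le(a_0+\nh)(a_1+\nh)$. Also
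\begin{gather*}
\int ee_x(1-2x)=-\tfrac12(a_0^2+a_1^2)+\int e^2,\\
\int ee_xg(e)\ge\tfrac12(a_0^2+a_1^2)-C,\qquad\Big|\int ee_x\Big|=\tfrac12|a_0^2-a_1^2|.
\end{gather*}
Since $\rho=\bar\rho+e_x$ and $N\le\max(a_0,a_1)+\nh$, it follows that
\begin{align*}
\int\rho e\zeta&\le-a_0^2-a_1^2+a_0a_1+\tfrac12|a_0^2-a_1^2|+C(1+N)\\
&\le-\tfrac13\max(a_0,a_1)^2+C(1+N)\le-\tfrac14N^2+C .
\end{align*}
For the remaining terms we use $|\tPi_i|\le1+\cN$ and $\int\rho\le\nh+2N$. Altogether,
\[
\frac d{dt}\int\tm\zeta\le-c\cP-\frac14N^2+C(\cN+\tau\cK)+C_V(1+N)+C\sqrt{(1+N)\cK/\tau}.
\]

Put $\cL_1=\cL+B\tau\int\tm\zeta$. Take $B$ large in terms of the constant in (\ref{key}), and then $\tau$ small. Since $\cH\le\tau\cK+\cP+N^2$, Young's inequality gives $d\cL_1/dt\le-8\nl\tau\cH+C_V\tau$. Since $|\int\tm\zeta|\le C(1+\cH)$, we have $\frac14\cH-1\le\cL_1\le4\cH+1$. This proves (\ref{abs}).

(2) By (1), $\cH\le C_M$ at all times. We have $Q\ge c\tr^2$ where $|\tr|\le1$, and $Q\ge c|\tr|^\gamma$ elsewhere. This gives (\ref{NP}). The choice $\zeta=-e$ in (\ref{mom}) gives
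\begin{multline}\label{me}
-\frac d{dt}\int\tm e=\tPi_1e(1,t)-\tPi_0e(0,t)-\int\tr\tP\\
+\int\rho\bar\rho\tu^2-\Big(\int\tm\Big)^2-\int fe .
\end{multline}
The right side is at most
\[
-\int\tr\tP+C_M(\cN+\tau\cK+N^2)+C_MN\big(\sqrt{\cK/\tau}+\sqrt{\cP}\big).
\]
Put $\cL_2=\cL-B\tau\int\tm e$. Note that $|\int\tm e|\le C_M\cH$ and $\cP\le C\int\tr\tP$. Taking $B$ large and then $\tau$ small, we obtain (\ref{slave}) from (\ref{key}). \epf

We now pass to the limit in normalized differences. The normalization lets one argument treat large and small perturbations together. All functions are written in the slow time $s=\tau t$, and $p_1=2\gamma/(\gamma+1)\in(1,p)$.

\begin{lemma}\label{Lc}
Let $\tau_k\to0$, and let $U_k$ be entropy solutions with $\cH_k(0)\le\delta_k^2\le M$, where $0<\delta_k\to\delta\ge0$. Along a subsequence, the steady states $(\bar\rho_k,\bar j_k,\bar E_k)$ converge uniformly to some $(\bar\rho,\bar j,\bar E)$, and on every bounded interval of $s$,
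\[
\frac{e_k}{\delta_k}\to Y\ \mbox{ uniformly},\qquad\frac{\tm_k}{\tau_k\delta_k}\rightharpoonup\iota\ \mbox{ in }L^{p_1}.
\]
Here $Y\in L^\infty_sW^{1,p}_x$. Put $\pi=(P(\bar\rho+\delta Y_x)-P(\bar\rho))/\delta$ if $\delta>0$, and $\pi=P'(\bar\rho)Y_x$ if $\delta=0$. Then $\pi\in L^{p_1}_sW^{1,p_1}_{0,x}$ and
\begin{equation}\label{lim}
Y_s=-\iota+\int_0^1\iota\,dx,\qquad\pi_x=(\bar E+\delta Y)Y_x+\bar\rho Y-\iota .
\end{equation}
If $\delta>0$, then $\rho_k\to\bar\rho+\delta Y_x$ strongly in $L^{\gamma+1}$.
\end{lemma}

\pf{Lemma \ref{Lc}} The steady states are precompact by Lemma \ref{Ls}. We drop the index $k$ in the estimates. On $0\le s\le L$, (\ref{slave}), (\ref{NP}) and Gronwall's inequality give
\begin{equation}\label{ub}
\sup\cH+\iint\Big(\frac{\rho\tu^2}{\tau^2}+\tr\tP\Big)dxds+\frac1\tau\int\cN\,ds\le C_{M,L}\,\delta_k^2 .
\end{equation}
So $e/\delta_k$ is bounded in $L^\infty_sW^{1,p}_x$. By (\ref{alg}) and H\"older's inequality, $\tm/(\tau\delta_k)$ is bounded in $L^2_sL^{p_1}_x$. By (\ref{e}), so is $e_s/\delta_k$. The Arzel\`a--Ascoli theorem gives the stated convergences and the first equation in (\ref{lim}).

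Since $f=E\tr+\bar\rho_ke-\tm/\tau$, the sequence $f/\delta_k$ converges weakly in $L^{p_1}$ to the right side of the second equation in (\ref{lim}). Call this limit $f_\infty$.

If $\delta=0$, then $\tP/\delta_k\rightharpoonup P'(\bar\rho)Y_x$ in $L^1$, because $\tP=P'(\bar\rho_k)\tr+(\gamma-1)Q$. If $\delta>0$, then $\tr$ is bounded in $L^{\gamma+1}$, and $\tP/\delta_k$ has a weak limit in $L^{1+1/\gamma}$ along a subsequence. In both cases call the limit $\pi_\infty$. By (\ref{ub}),
\[
\frac1{\delta_k}\iint|\tPi-\tP|\,dxds\to0,\qquad
\frac1{\delta_k}\int|\tPi_i|\,ds\le\frac1{\delta_k}\int(\cN+\sqrt{\cN})\,ds\to0 .
\]
Hence (\ref{mom}) gives $\iint(\pi_\infty\phi_x+f_\infty\phi)=0$ for all $\phi\in C_c^1([0,1]\times(0,L))$. This means that $\partial_x\pi_\infty=f_\infty$, and that $\pi_\infty=0$ at $x=0,1$.

It remains to identify $\pi_\infty$ when $\delta>0$. Integrate (\ref{me}) over $0<s<L$. By (\ref{ub}), all terms except those with $\tr\tP$ and $fe$ tend to zero. Therefore
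\[
\lim\iint\tr\tP=-\delta^2\iint f_\infty Y=\iint(\delta Y_x)(\delta\pi_\infty).
\]
The right side is the integral of the product of the weak limits. So, with $\rho_\infty=\bar\rho+\delta Y_x$,
\[
\frac1\gamma\iint|\rho_k-\rho_\infty|^{\gamma+1}\le\iint(\rho_k-\rho_\infty)(P(\rho_k)-P(\rho_\infty))\to0 .
\]
Thus $\pi_\infty=\pi$. \epf

The battery enters (\ref{lim}) only through the total current $\int\iota\,dx$. This term shifts the maximum and the minimum of $Y$ by the same amount, which leads to the following lemma.

\begin{lemma}\label{Lmax}
Let $Y\in C\cap W^{1,1}$ on $[0,1]\times[0,L]$ satisfy $\int Y\,dx=0$ and
\[
Y_s=\pi_x-(a_1+a_2)Y_x-a_0Y+I(s),
\]
where $I\in L^1$ and $\pi\in L^1_sW^{1,1}_{0,x}$. Suppose that $a_1,a_2$ are bounded, that $a_1^2Y_x^2\le C'\pi Y_x$ for some $C'>0$, and that $a_2=0$ at $x=0,1$. Suppose also that $a_0\ge\lambda_0\ge0$ and that $\|a_0\|_\infty+\|\partial_xa_2\|_\infty\in L^1(0,L)$. Then
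\[
\|Y(s)\|_\infty\le\osc Y(s)\le\exp(-\lambda_0s)\osc Y(0),
\]
where $\osc=\max_x-\min_x$.
\end{lemma}

\pf{Lemma \ref{Lmax}} Let $\ell_\pm$ solve $\ell'=I-\lambda_0\ell$, with $\ell_+(0)=\max Y(0)$ and $\ell_-(0)=\min Y(0)$. Put $z=(Y-\ell_+)^+$. Then
\[
\frac12\frac d{ds}\int z^2=-\int_{z>0}\pi Y_x-\int a_1Y_xz+\frac12\int\partial_xa_2\,z^2+\int(\lambda_0\ell_+-a_0Y)z .
\]
The first two terms together are at most $C'\int z^2$. Since $Y$ has mean zero, $-\ell_+\le\int z$. So, where $z>0$,
\[
\lambda_0\ell_+-a_0Y\le-(a_0-\lambda_0)\ell_+\le\|a_0\|_\infty\int z .
\]
The last term is therefore at most $\|a_0\|_\infty\int z^2$. Gronwall's inequality gives $Y\le\ell_+$, and in the same way $Y\ge\ell_-$. Finally, $\ell_+-\ell_-=\exp(-\lambda_0s)\osc Y(0)$. \epf

\pf{Theorem 2} Part (1) is Lemma \ref{Ls}. Let $M=C_V+1$, with $C_V$ from (\ref{abs}). We claim that there are $L\ge1$ and $\tau_0>0$ such that, for $\tau\le\tau_0$ and $t\in\cT$,
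\begin{equation}\label{con}
\cH(0)\le M,\quad L\le\tau t\le L+1\quad\Longrightarrow\quad\cH(t)\le\exp(-2\lambda(L+1))\,\cH(0).
\end{equation}

Fix $L$, and suppose that (\ref{con}) fails for solutions $U_k$ at times $t_k$, with $\tau_k\to0$. Put $\delta_k^2=\cH_k(0)$. This is positive, since otherwise $\cH_k\equiv0$ by (\ref{slave}) and (\ref{NP}). Pass to a subsequence and apply Lemma \ref{Lc}.

The limit satisfies $\pi Y_x\ge cY_x^2$, and $\|Y(0)\|_\infty\le C_M$ by (\ref{NP}). Apply Lemma \ref{Lmax} with $a_1=\bar E+\delta Y$, $a_2=0$, $a_0=\bar\rho$ and $\lambda_0=\nl$. It gives $\|Y(s)\|_\infty\le C_M\exp(-\nl s)$. Integrating (\ref{slave}), and using the uniform convergence of $e_k/\delta_k$, we obtain
\[
\limsup_k\frac{\cH_k(t_k)}{\delta_k^2}\le C_M(2+L)\exp(-2\nl L),
\]
with $C_M$ independent of $L$. Since $\lambda<\nl$, this is a contradiction if $L$ was chosen large. So (\ref{con}) holds.

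By (\ref{slave}) and (\ref{NP}), $\cH(t)\le C_{M,L}\cH(0)$ for $\tau t\le L+1$. Iterating (\ref{con}) therefore proves (\ref{decay}) when $\cH(0)\le M$.

If $\cH(0)>M$, define $t_1$ by $16\cH(0)\exp(-2\nl\tau t_1)=1$, and take $t_0\in\cT\cap[t_1,t_1+1]$. By (\ref{abs}), $\cH(t)\le C_V\cH(0)\exp(-2\nl\tau t)$ for $t\le t_0$, and $\cH(t_0)\le M$. Restarting the solution at $t_0$ completes the proof. \epf

\section{Proof of Theorem 3}

\begin{lemma}\label{Lu}
Problem (\ref{DD}) has at most one weak solution.
\end{lemma}

\pf{Lemma \ref{Lu}} Let $(n,J,\Upsilon)$ and $(n',J',\Upsilon')$ be two weak solutions on $[0,L]$. We have $\Upsilon_s=-J+\int J\,dx\in L^{p_1}$ and $\Upsilon_x\in L^\infty_sL^\gamma_x$. So $\Upsilon$ is continuous, and likewise $\Upsilon'$. Put $Y=\Upsilon-\Upsilon'$ and $\pi=P(n)-P(n')$. Then $Y|_{s=0}=0$, $\pi Y_x\ge0$, and
\[
Y_s=\pi_x-\Upsilon Y_x-n'Y+\int_0^1(J-J')\,dx .
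\]
The norms $\|n\|_\infty$ and $\|n'\|_\infty$ are integrable in $s$, since $P(n),P(n')\in L^1_sW^{1,1}_x$.

We have $P(n)_x=\sqrt n\,G_1$, where $G_1=\sqrt n\,\Upsilon-G\in L^2$. Put $d(s)=c/(1+\|G_1(s)\|_2^2)$. For small $c$, the Cauchy--Schwarz inequality shows that $n$ cannot pass from $\nl$ to $\nl/2$ on an interval of length $d(s)$. Hence $n\ge\nl/2$, and so $\pi Y_x\ge cY_x^2$, within distance $d(s)$ of the contacts.

Take $a_2=\Upsilon\min(1,x/d,(1-x)/d)$, $a_1=\Upsilon-a_2$, $a_0=n'$ and $\lambda_0=0$. Since $1/d\in L^1(0,L)$, Lemma \ref{Lmax} applies and gives $Y=0$. Then $n=n'$ and $J=J'$. \epf

\pf{Theorem 3} The hypotheses give $\cH(0)\le M$ for some $M>0$ independent of $\tau$. Take any sequence $\tau_k\to0$, and apply Lemma \ref{Lc} with $\delta_k=\delta=\sqrt M$. Put
\[
n=\bar\rho+\delta Y_x,\qquad J=\bar j+\delta\iota,\qquad\Upsilon=\bar E+\delta Y .
\]
The limit of the steady states satisfies $P(\bar\rho)_x=\bar\rho\bar E-\bar j$, $\bar E_x=\bar\rho-b$ and (\ref{BC}). Hence (\ref{lim}) gives the equations and the boundary conditions in (\ref{DD}). The initial condition holds because the fields converge uniformly up to $s=0$.

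By (\ref{ub}), $\sqrt{\rho_k}\,u_k/\tau_k$ is bounded in $L^2$. Also $\sqrt{\rho_k}\to\sqrt n$ in $L^2$. So $J=\sqrt n\,G$ with $G\in L^2$, and $(n,J,\Upsilon)$ is a weak solution. By Lemma \ref{Lu}, the whole family converges on every bounded interval of $s$.

Finally, Theorem 2 and (\ref{NP}) give $\|e(s)\|_\infty\le C'\exp(-\nl s/2)$, with $C'$ independent of $\tau$. Thus
\[
\|E^\tau(\cdot,s/\tau)-E^\tau(\cdot,L/\tau)\|_\infty\le2C'\exp(-\nl L/2)\qquad(s\ge L),
\]
and $\Upsilon$ satisfies the same bound. Letting $\tau\to0$ and then $L\to\infty$, we obtain uniform convergence on $[0,1]\times[0,\infty)$. \epf

\end{document}
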